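\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent #1:}{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\mathsf T}}

\title{An asymptotic formula for the number of $d$-dimensional Hilbert curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haverkort defined a Hilbert curve as a continuous, self-similar traversal of a cube that fills its $2^d$ half-size subcubes one at a time. He found that there are 10,694,807 such curves for $d=3$. We determine their number in $d$ dimensions up to a factor $1+O(1/d)$. In particular, the $2^d$-th root of this number is asymptotic to $0.652\ldots\cdot 2^d d!/\sqrt d$. We also show that almost all Hilbert curves in high dimensions start and end at two adjacent vertices of the cube, although such curves are a small minority in three dimensions.
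\end{abstract}

\section{Introduction}

Hilbert's curve~\cite{Hilbert} fills a square quadrant by quadrant, using a half-size copy of the whole curve in each quadrant. The same recipe makes sense for a $d$-dimensional cube and its $N=2^d$ subcubes. For $d\ge3$, however, it leaves many choices: the order of the subcubes, the points where the curve passes from one subcube to the next, and the orientation of each copy. Let $H_d$ be the number of resulting curves, where curves that differ by a symmetry of the cube or by reversal are counted once.

Alber and Niedermeier~\cite{Alber} enumerated a restricted class of three-dimensional curves. Haverkort~\cite{Hav} removed the restrictions. He proved that $H_2=1$, and he obtained $H_3=10{,}694{,}807$ from a classification of the possible end points, called \emph{gates}, followed by computer search. For higher dimensions, several particular families have been constructed~\cite{Bos,Butz,Sixteen}, and Malykhin and Shchepin~\cite{MS} have searched the four-dimensional curves with gates in the interiors of facets.

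As far as we know, the only general estimates of $H_d$ are those that follow directly from~\cite{Hav}. Counting all orders and orientations gives $H_d\le N!\,(2\cdot2^dd!)^N$. Reorienting the copies in one curve whose gates are adjacent vertices gives roughly $(2(d-1)!)^N$ curves. These bounds are a factor of about $(d\,4^d/e)^N$ apart.

\paragraph{Contents of this article}
We close this gap. Let $J_d$ be the symmetric tridiagonal matrix with rows and columns $0,\dots,d$, with zero diagonal, and with the entry
\[
b_k=2^{1/2-k}\sqrt{k(d-k+1)}
\]
between $k-1$ and $k$. Let $\lambda_d$ be its largest eigenvalue.

\begin{theorem}\label{thm:main}
There is a constant $K>0$, given explicitly below, such that
\[
H_d=\bigl(K+O(1/d)\bigr)\;\frac{d\cdot d!}{2^{d^2}}\;(N-1)!\;\bigl(2(d-1)!\bigr)^N\;\lambda_d^{\,N-2d},\qquad N=2^d.
\]
\end{theorem}

To define $K$, let $J$ be the infinite symmetric tridiagonal matrix with zero diagonal and with the entry $\beta_k=2^{1/2-k}\sqrt k$ between $k-1$ and $k$. It is a compact operator on $\ell^2$. Let $\mu$ be its largest eigenvalue, let $u=(u_0,u_1,\dots)$ be the corresponding positive unit eigenvector, and put $u^{(w)}_k=\binom{k+w}{w}^{1/2}u_{k+w}$. Then $K=\kappa^2\omega^2e^{-\theta}$, where
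\[
\kappa=\prod_{i\ge1}\Bigl(1-\frac i{2^i}\Bigr),\qquad
\omega=\lim_{k\to\infty}\frac{u_k\,\mu^k\,2^{k^2/2}}{\sqrt{k!}},\qquad
\theta=\sum_{w\ge1}\Bigl\langle u^{(w)},\Bigl(I-\frac{J}{2^w\mu}\Bigr)^{-1}u^{(w)}\Bigr\rangle .
\]
Numerically, $\mu\approx0.8863$, $\kappa\approx0.0789$, $\omega^2\approx1.094$, $\theta\approx2.234$ and $K\approx7.3\cdot10^{-4}$. The proofs do not use these decimals.

As in~\cite{Hav}, a curve is \emph{vertex-gated and edge-crossing} if its gates are the two ends of an edge of the cube. For brevity we call such a curve \emph{standard}. Only 1,552,544 of the three-dimensional curves are standard. In high dimensions, the fraction of curves that are \emph{not} standard is at most $(O(1/\sqrt d))^N$ (Corollary~\ref{cor:typical}).

The separation of a curve into a gate sequence and independent choices of orientation comes from~\cite{Alber,Hav}. The difficulty is to count the gate sequences, because they must visit every subcube exactly once. For this we use Fourier analysis on the set of bijections, following Eberhard, Manners and Mrazovi\'c~\cite{EMM}, and combine it with bounds on transfer matrices. Our factor $e^{-\theta}$ is an analogue of the determinant in McCullagh's approximation of permanents~\cite{McC}.

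Section~\ref{sec:def} gives the definitions. Section~\ref{sec:inventory} distinguishes cases by the locations of the gates and reduces the problem to the gate sequences of standard curves. Sections~\ref{sec:walk} and~\ref{sec:order} treat the two ingredients of such a sequence, a walk and an ordering, and Section~\ref{sec:count} combines them. We prove Theorem~\ref{thm:main} in Section~\ref{sec:howmany} and discuss what remains open in Section~\ref{sec:outlook}.

\section{Defining Hilbert curves}\label{sec:def}

\paragraph{Terminology and notation}
Throughout, $d$ is sufficiently large and all implied constants are absolute. We write $[d]=\{1,\dots,d\}$ and identify $V=\{0,1\}^d$ both with $\mathbb F_2^d$ and with the set of subsets of $[d]$. The cube $C=[0,1]^d$ has $B=2^dd!$ symmetries, and its subcubes are $C_v=(v+C)/2$ for $v\in V$. Unless indicated otherwise, vectors carry the Euclidean norm and matrices the operator norm.

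A \emph{Hilbert curve} is a continuous map $\tau:[0,1]\to C$ with the following property. There is an ordering $v_1,\dots,v_N$ of $V$ such that the restriction of $\tau$ to $[(i-1)/N,i/N]$, rescaled to $[0,1]$, is the image of $\tau$ or of its reverse under a similarity from $C$ onto $C_{v_i}$. Such a map is surjective. We write $g_i=\tau(i/N)$, so the gates of $\tau$ are $g_0$ and $g_N$.

\paragraph{Folding the cube}
Define $f:C\to C$ by $f(x)[j]=2\min(x[j],1-x[j])$. This map takes every subcube onto $C$ by a similarity, and it takes every vertex of $C$ to the origin. Hence the $i$-th piece of $f\circ\tau$ is the image of $\tau$ or of its reverse under a symmetry $\gamma_i$ of $C$. A \emph{description} of $\tau$ lists, for each $i$, the triple consisting of $v_i$, $\gamma_i$ and the direction (forward or reversed). The \emph{folded gates} $y_i=f(g_i)$ satisfy:
\begin{itemize}
\item[(D1)] $\gamma_i$ maps $(g_0,g_N)$ to $(y_{i-1},y_i)$ if the direction is forward, and to $(y_i,y_{i-1})$ otherwise;
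\item[(D2)] for $1\le i<N$, the vectors $v_i$ and $v_{i+1}$ agree in every coordinate $j$ with $y_i[j]\ne1$;
\item[(D3)] $g_0\in C_{v_1}$, $g_N\in C_{v_N}$, $y_0=f(g_0)$ and $y_N=f(g_N)$.
\end{itemize}
Conversely, suppose we are given an ordering of $V$ and data satisfying (D1)--(D3). Replacing a continuous path from $g_0$ to $g_N$ by the concatenation of its $N$ prescribed copies gives another such path. This operation halves distances in the supremum norm, and its fixed point is a Hilbert curve. The same contraction argument shows that a description determines its curve, and that the first and last triples determine the gates. Thus there are at most $(2NB)^2$ possible pairs of gates.

A curve is \emph{symmetric} if some symmetry of $C$ maps it to its reverse.

\begin{lemma}\label{lem:sym}
A curve that is not symmetric has one description and is equivalent to exactly $2B$ curves. The symmetric curves have at most $(B/d)^N$ descriptions in total.
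\end{lemma}
\begin{proof}
Since $\tau$ is surjective, no symmetry of $C$ other than the identity fixes $\tau$. So $\gamma_i$ is determined by the direction in the $i$-th subcube, and both directions can be used only if $\tau$ is symmetric. This gives the first claim. A symmetric curve has $2^N$ descriptions, and it is determined by its symmetry and the first half of one description. The total is therefore at most $2^NB(2NB)^{N/2}\le(B/d)^N$.
\end{proof}

\section{Inventory by the locations of the gates}\label{sec:inventory}

\subsection{Curves that are not standard}

\begin{theorem}\label{thm:other}
The Hilbert curves that are not standard have at most $(O(B/d))^N$ descriptions in total.
\end{theorem}
\begin{proof}
Since $(2NB)^2\le2^N$, it suffices to prove the bound for one fixed pair of gates of such a curve. For $y\in C$, let $z(y)$ be the number of coordinates equal to $0$, and let $k(y)$ be the number of coordinates strictly between $0$ and $1$. Put $k=k(g_0)$ and $k'=k(g_N)$. By (D1), the values $k(y_i)$ alternate between $k$ and $k'$. By (D2), each of $y_1,\dots,y_{N-1}$ has a coordinate equal to $1$, so $k,k'\le d-1$.

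We generate descriptions step by step from $y_0=f(g_0)$, without requiring the $v_i$ to be distinct. The stabilizer of a point $y$ has order at most $(d-k(y))!\,k(y)!\,2^{k(y)}$. Given $y_{i-1}$, the number of choices of $\gamma_i$ and a direction that map the appropriate gate to $y_{i-1}$ is at most twice the order of its stabilizer. Each choice determines $y_i$. Given $v_i$, there are at most $2^{d-k(y_i)-z(y_i)}$ choices for $v_{i+1}$. So the number of descriptions is at most
\begin{equation}\label{eq:crude}
N\,(2B)^N\left[\binom dk\binom d{k'}\right]^{-N/2}P,\qquad\text{where }P=\E\prod_{i=0}^{N-1}2^{-z(y_i)}\le1 .
\end{equation}
The expectation refers to making each choice of $\gamma_i$ and direction uniformly at random.

If $\binom dk\binom d{k'}\ge\binom d2$, we are done. Otherwise, after reversing the curve if necessary, we have $k=0$ and $k'\in\{0,1,d-1\}$. Then $y_0$ is the origin. Let $r$ be the number of coordinates in which one gate is $0$ and the other is $1$. The point $y_1$ has exactly $r$ coordinates equal to $1$, so $r\ge1$. Two cases remain.

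(i) \emph{The exit gate lies inside a facet: $k'=d-1$.}
Since $N$ is even, $f(g_N)=y_N$ is a vertex, so $g_N$ is the centre of a facet. For odd $i$, the point $y_i$ is therefore a facet centre, and $y_{i+1}$ is a uniformly random vertex of the opposite facet. Hence $P\le(3/4)^{(d-1)(N/2-1)}\le d^{-N}$.

(ii) \emph{The exit gate is a vertex or lies inside an edge: $k'\in\{0,1\}$.}
As the curve is not standard, we have $r\ge2-k'$. By~\eqref{eq:crude}, it suffices to show that $P^{1/N}=O(d^{-(2-k')/2})$. We always have $z(y_{i-1})+z(y_i)\ge r$, so $P\le2^{-rN/2}$. This settles the case $r\ge2\log_2d$.

Now let $r<2\log_2d$. At least $d-1$ coordinates of $y_{i-1}$ lie in $\{0,1\}$, and the stabilizer of $y_{i-1}$ permutes them in all possible ways. So those of them that change in the step to $y_i$ form a uniformly random subset, of size $r$ or $r+1$. Let $D$ be the number of zeros of $y_{i-1}$ in this subset. Then $D$ zeros disappear and at least $r-D$ zeros appear, so $z(y_{i-1})-z(y_i)\le2D-r$. Given $y_{i-1}$, and writing $z=z(y_{i-1})$, we have
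\[
\E\,d^D=\sum_l(d-1)^l\,\E\binom Dl\le\sum_{l\le r+1}\binom zl(r+1)^l\le2^z(r+1)^{r+1}.
\]
Consequently
\[
\E\bigl[\,2^{-z(y_{i-1})}\,d^{(z(y_{i-1})-z(y_i))/2}\bigm|y_{i-1}\bigr]\le(r+1)^{r+1}d^{-r/2}.
\]
Over $i=1,\dots,N$, the powers of $d$ on the left multiply to $d^{(d-z(y_N))/2}\ge1$. Thus $P^{1/N}\le(r+1)^{r+1}d^{-r/2}$. In the range under consideration this bound decreases with $r$, so it is $O(d^{-(2-k')/2})$.
\end{proof}

\subsection{Standard curves}

For a standard curve, $g_0=v_1$ and $g_N=v_N$, and all folded gates are vertices. Let $Z_i\subseteq[d]$ be the set of coordinates in which $y_i$ is $0$. In view of (D1)--(D3), we define a \emph{gate sequence} to consist of:
\begin{itemize}
\item a \emph{walk} $Z_0,\dots,Z_N$ with $Z_0=Z_N=[d]$, in which consecutive sets differ in one element;
\item an \emph{ordering} $v_1,\dots,v_N$ of $V$, such that $v_1+v_N$ is a unit vector and $v_i$ agrees with $v_{i+1}$ on $Z_i$ for $1\le i<N$.
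\end{itemize}
Let $G_d$ be the number of gate sequences, with no identifications. Exactly $(d-1)!$ symmetries map one given directed edge of $C$ to another. Therefore every gate sequence belongs to exactly $(2(d-1)!)^N$ descriptions. Lemma~\ref{lem:sym} and Theorem~\ref{thm:other} give
\begin{equation}\label{eq:reduction}
\Bigl|H_d-\frac{(2(d-1)!)^N}{2B}\,G_d\Bigr|\le\bigl(O(B/d)\bigr)^N .
\end{equation}

\section{The walk}\label{sec:walk}

\subsection{Weights}

Two independent random elements of $V$ agree on $Z$ with probability $2^{-|Z|}$. This suggests weighting walks by the matrix
\[
T(Z,Z')=\begin{cases}2^{-(|Z|+|Z'|)/2}&\text{if $Z$ and $Z'$ differ in one element,}\\0&\text{otherwise.}\end{cases}
\]
On vectors that depend only on $|Z|$, in the natural orthonormal basis, $T$ acts as $J_d$. By the Perron--Frobenius theorem, $T$ has norm $\lambda=\lambda_d$. Its positive unit eigenvector is $\psi(Z)=\phi_{|Z|}\binom d{|Z|}^{-1/2}$, where $\phi$ is the positive unit eigenvector of $J_d$.

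For nonzero $\chi\in V$, let $T_\chi$ and $\psi_\chi$ be the restrictions of $T$ and $\psi$ to the supersets of $\chi$. The matrix $T_\chi$ is $2^{-|\chi|}$ times a principal submatrix of $T$, so $\|T_\chi\|\le2^{-|\chi|}\lambda$. Put
\[
p_\chi=\|\psi_\chi\|^2,\qquad\theta_\chi=\psi_\chi\tr(I-T_\chi/\lambda)^{-1}\psi_\chi ,
\]
so that $0\le\theta_\chi\le2p_\chi$. The following estimates are proved in Appendix~\ref{apx}.

\begin{lemma}\label{lem:spec}
\begin{itemize}
\item[(a)] We have $\lambda=(\mu+O(1/d))\sqrt d$. Deleting row and column $\emptyset$ from $T$ leaves a matrix of norm at most $0.95\lambda$.
\item[(b)] We have $\phi_0=u_0+O(1/d)$ and $\phi_d=(\omega+O(1/d))\,d!\,2^{-d^2/2}\lambda^{-d}$, with $0<\omega<\infty$. Moreover, $b_k\phi_k/(\lambda\phi_{k-1})=O(k4^{-k})$ for $1\le k\le d$.
\item[(c)] We have $\max_\chi p_\chi=O(1/d)$, $\sum_\chi p_\chi=O(1)$ and $\sum_\chi\theta_\chi=\theta+O(1/d)$.
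\end{itemize}
\end{lemma}

\subsection{Marked walks}

A \emph{marked walk} is a sequence of states $(Z_i,\xi_i)$ with $\xi_i\subseteq Z_i$, in which consecutive sets $Z_i$ differ in one element. Its \emph{weight} is $\prod_iT(Z_{i-1},Z_i)/\lambda$, and its $i$-th \emph{character} is $\chi_i=\xi_{i-1}+\xi_i$. For a complex vector $t=(t_\chi)_{\chi\in V}$, define
\[
M_t\bigl((Z,\xi),(Z',\xi')\bigr)=\frac{T(Z,Z')}{\lambda}\,t_{\xi+\xi'},\qquad
\|t\|_*^2=\sum_\chi2^{-|\chi|/2}|t_\chi|^2 .
\]
The entries of $M_t^n$ are generating polynomials for marked walks of length $n$, in which $t_\chi$ records the occurrences of the character $\chi$.

Part (b) of the next lemma is proved by separating a few influential coordinates from the others, an idea familiar from Friedgut's junta theorem~\cite{Fri}.

\begin{lemma}\label{lem:norm}
\begin{itemize}
\item[(a)] For all $t$ we have $\|M_t\|=O(\|t\|_*)$.
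\item[(b)] If $t\ge0$ and $\|t\|_*=1$, then $\|M_t\|\le\max(t_0,0.78)+O(d^{-1/4})$.
\end{itemize}
\end{lemma}
\begin{proof}
Divide $M_t$ into blocks indexed by the pairs $(Z,Z')$. The norm of a block matrix is at most the norm of the matrix of the norms of its blocks. If $Z'=Z\cup\{j\}$, then by its row and column sums the block $(Z,Z')$ has norm at most
\begin{equation}\label{eq:block}
\frac{T(Z,Z')}\lambda\sum_{\chi\subseteq Z'}|t_\chi|=\frac{\sqrt2}\lambda\;2^{-|Z'|}\sum_{\chi\subseteq Z'}|t_\chi| .
\end{equation}
Put $\alpha=\frac12\sqrt{1+\sqrt2}<0.78$. For every set $Y$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
2^{-|Y|}\sum_{\chi\subseteq Y}|t_\chi|\le\alpha^{|Y|}\Bigl(\sum_{\chi\subseteq Y}2^{-|\chi|/2}|t_\chi|^2\Bigr)^{1/2}.
\end{equation}
We also use the following observation.
\begin{itemize}
\item[($*$)] Consider a nonnegative symmetric matrix whose nonzero entries join a set $Z$ to a set $Z\cup\{j\}$, where $j$ ranges over a fixed set of $s$ coordinates. If such an entry is at most $x_k$ when $|Z\cup\{j\}|=k$, then the matrix has norm at most $2\max_kx_k\sqrt{ks}$.
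\end{itemize}
Indeed, the part that leads from size $k-1$ to size $k$ has at most $s$ entries in each row and $k$ in each column, so its norm is at most $x_k\sqrt{ks}$. For different $k$ these parts have orthogonal domains and orthogonal ranges. Their transposes account for the factor $2$.

(a) Apply ($*$) with $s=d$ and $x_k=\sqrt2\,\alpha^k\|t\|_*/\lambda$.

(b) Let $I_j=\sum_{\chi\ni j}2^{-|\chi|/2}t_\chi^2/|\chi|$ and $S=\{j:I_j>d^{-1/2}\}$. Since $\sum_jI_j\le1$, we have $|S|\le\sqrt d$. Write $t=t'+t''$, where $t'$ retains the entries with $\chi\subseteq S$. If $|Z'|=k$, then
\[
\sum_{\chi\subseteq Z'}2^{-|\chi|/2}(t''_\chi)^2\le k\sum_{j\in Z'\setminus S}I_j\le k^2d^{-1/2}.
\]
So \eqref{eq:block}, \eqref{eq:cs} and ($*$) give $\|M_{t''}\|=O(d^{-1/4})$. By ($*$) with $s=|S|$, the blocks of $M_{t'}$ that change a coordinate in $S$ also form a matrix of norm $O(d^{-1/4})$.

The rest of $M_{t'}$ is a direct sum over the values of $Y=Z\cap S$. In the summand for $Y$, we have $T(Z,Z')=2^{-|Y|}T(Z\setminus S,Z'\setminus S)$. By~\eqref{eq:block}, the norm of this summand is at most $2^{-|Y|}\sum_{\chi\subseteq Y}t_\chi$ times the norm of a principal submatrix of $T/\lambda$. This is at most $t_0$ if $Y=\emptyset$, and at most $\alpha$ otherwise, by~\eqref{eq:cs}.
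\end{proof}

We need more precision when $t_0=1$ and the other entries are small. When we write $M_{1,t}$, the vector $t$ is indexed by the nonzero $\chi$ only. For such vectors put $Q(t)=\sum_\chi p_\chi|t_\chi|^2$. Let $o=(\emptyset,\emptyset)$, which is the only state with $Z=\emptyset$.

\begin{lemma}\label{lem:pert}
There are constants $0<c\le1$ and $c'>0$ such that the following hold whenever $\|t\|_*\le c$.
\begin{itemize}
\item[(a)] There is a number $\eta=\sum_\chi\theta_\chi t_\chi^2+O(\|t\|_*Q(t))$ such that, for even $n$,
\[
M_{1,t}^n(o,o)=\bigl(2\phi_0^2+O(\|t\|_*)\bigr)(1+\eta)^n+O(0.98^n).
\]
\item[(b)] If $t$ is real, then $\|M_{1,t}\|\le e^{c'Q(t)}$.
\item[(c)] Deleting row and column $o$ from $M_{1,t}$ leaves a matrix of norm at most $0.96$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $M_{1,t}=M+E$ with $M=M_{1,0}$. By Lemma~\ref{lem:norm}(a) we have $\|E\|=O(\|t\|_*)$, so we can make $\|E\|$ smaller than any fixed constant by the choice of $c$. The matrix $M$ is the direct sum of $T/\lambda$ and the matrices $T_\chi/\lambda$. Deleting $o$ from $M$ leaves norm at most $0.95$, which proves (c).

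Conjugation by the signs $(-1)^{|Z|}$ negates both $M$ and $M+E$. By interlacing, $M$ therefore has simple eigenvalues $\pm1$, and its other eigenvalues lie in $[-0.95,0.95]$. The eigenvector for $1$ is $\psi$, extended by zero to the states with $\xi\ne\emptyset$. On the circles $|x\mp1|=0.01$ and $|x|=0.98$, the resolvent of $M$ has norm at most $100$. So on these circles the resolvent of $M+E$ differs from that of $M$ by $O(\|E\|)$. Integrating around the circles, we find that $M+E$ has simple eigenvalues $\pm(1+\eta)$ with $|\eta|\le\|E\|$. The spectral projection for $1+\eta$ is $\psi\psi\tr+O(\|E\|)$, and the one for $-(1+\eta)$ has the same entry at $(o,o)$. The rest of the spectrum contributes $O(0.98^n)$ to the $n$-th power. This gives the displayed formula.

To estimate $\eta$, write its eigenvector as $\psi+x$ with $\psi\tr x=0$, and let $\Pi=I-\psi\psi\tr$. The vector $E\psi$ has the entry $t_\chi\psi(Z)$ at $(Z,\chi)$ for $\chi\ne\emptyset$, and it vanishes elsewhere. Hence $\psi\tr E\psi=0$ and $\|E\psi\|^2=Q(t)$. The eigenvalue equation splits into
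\[
\eta=(E\psi)\tr x,\qquad\bigl((1+\eta)I-M-\Pi E\bigr)x=E\psi .
\]
On the orthogonal complement of $\psi$, the inverse of $I-M$ has norm at most $20$. Therefore
\[
\eta=(E\psi)\tr(I-M)^{-1}E\psi+O\bigl(\|E\|\,Q(t)\bigr)=\sum_\chi\theta_\chi t_\chi^2+O\bigl(\|t\|_*Q(t)\bigr).
\]
For real $t$ the matrix $M+E$ is real and symmetric, so its norm is $1+\eta=1+O(Q(t))$. This proves (b).
\end{proof}

\section{The ordering}\label{sec:order}

\subsection{Characters of a random ordering}

Let $U\subseteq V$ and $n=|U|$, and let $x_1,\dots,x_n$ be a uniformly random ordering of $U$. For $\chi_1,\dots,\chi_n\in V$, the expectation of $\prod_i(-1)^{\chi_i\cdot x_i}$ depends only on the multiplicities $a_\chi=\#\{i:\chi_i=\chi\}$. We denote it by $\Phi_U(a)$. Here $a=(a_\chi)_{\chi\ne0}$, we write $|a|=\sum_{\chi\ne0}a_\chi$, and $a_0=n-|a|$. We call $U$ \emph{large} if $N-n\le2d^3$. Let $X_\chi$, for $\chi\ne0$, be independent standard normal variables.

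Parts (a) and (c) below adapt the square-root cancellation bound and the major arc computation of~\cite{EMM}. Bounds related to (b) appear in~\cite{HNW,Roos}.

\begin{lemma}\label{lem:fourier}
Let $m=|a|$.
\begin{itemize}
\item[(a)] We have $|\Phi_V(a)|\le\frac1{N!}\prod_{\chi}a_\chi!\,(N/a_\chi)^{a_\chi/2}$, where the product is over all $\chi$ with $a_\chi>0$, including $\chi=0$.
\item[(b)] If $U$ is large and $m\le N/4$, then $|\Phi_U(a)|\le(21/\sqrt N)^m\prod_{\chi\ne0}\Gamma(1+a_\chi/2)$.
\item[(c)] If $U$ is large and $m\le\sqrt d$, then $\Phi_U(a)=\E\prod_{\chi\ne0}(\mathrm iX_\chi/\sqrt N)^{a_\chi}+O(N^{-m/2-1/3})$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $h(x)=\sum_{\chi\in V}t_\chi(-1)^{\chi\cdot x}$. Then $\Phi_U(a)$ is $\prod_{\chi\in V}a_\chi!/n!$ times the coefficient of $\prod_\chi t_\chi^{a_\chi}$ in $\prod_{x\in U}h(x)$. For (a) and (b) we apply Cauchy's estimate with $|t_\chi|^2=a_\chi/N$, setting the variables with $a_\chi=0$ to zero.

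(a) The mean of $|h(x)|^2$ over $V$ is $\sum_\chi|t_\chi|^2=1$. By the inequality of arithmetic and geometric means, $|\prod_xh(x)|\le1$.

(b) This time fix $t_0=1$, and write $h=1+h'$. Since $h'$ sums to zero over $V$, we have
\[
\Bigl|\sum_{x\in U}h'(x)\Bigr|\le2d^3\sum_{\chi\ne0}|t_\chi|\le m,\qquad\sum_{x\in U}|h'(x)|^2\le m .
\]
From $|1+h'|\le\exp(\mathrm{Re}\,h'+|h'|^2/2)$ we get $|\prod_{x\in U}h(x)|\le e^{3m/2}$. Now use $a_0!/n!\le(2/N)^m$, the inequalities $l!\,l^{-l/2}\le l^{l/2}\le(2e)^{l/2}\Gamma(1+l/2)$, and $2\sqrt2\,e^2<21$.

(c) Suppose that $\chi_1,\dots,\chi_m$ are the nonzero characters, and put $\widehat U(\chi)=\sum_{x\in U}(-1)^{\chi\cdot x}$. M\"obius inversion over the partitions $\mathcal P$ of $\{1,\dots,m\}$ gives
\[
\frac{n!}{(n-m)!}\,\Phi_U(a)=\sum_{\mathcal P}\prod_{R\in\mathcal P}(-1)^{|R|-1}(|R|-1)!\;\widehat U\Bigl(\sum_{i\in R}\chi_i\Bigr).
\]
We have $\widehat U(0)=n$, and $|\widehat U(\chi)|\le2d^3$ for $\chi\ne0$. There are $\prod_\chi\E X_\chi^{a_\chi}$ partitions into pairs of equal characters, and each contributes $(-n)^{m/2}$. Any other partition has at most $(m-1)/2$ parts with sum zero. As $\sum_{\mathcal P}\prod_R(|R|-1)!=m!$, these other partitions contribute at most $m!\,(2d^3)^mN^{(m-1)/2}$ in total. The claim follows because $m!\,(2d^3)^m=N^{o(1)}$, and because both $n^m$ and $n!/(n-m)!$ equal $N^m(1+O(d^4/N))$.
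\end{proof}

\subsection{Sums with few nonzero characters}

Let $F(t)=\sum_aW(a)t^a$ be a polynomial in the variables $t_\chi$, $\chi\ne0$, and let $F_m$ be its homogeneous part of degree $m$. We call $F$ \emph{tame} if its coefficients are nonnegative and
\[
F(t)\le e^{c'NQ(t)}\qquad\text{for all }t\ge0\text{ with }\|t\|_*\le c,
\]
where $c$ and $c'$ are the constants of Lemma~\ref{lem:pert}. Fix $\eps=c^2/3600$, and put
\[
A=\sum_{\chi\in V}2^{-|\chi|/2}=(1+2^{-1/2})^d\le N^{0.78}.
\]

\begin{lemma}\label{lem:sparse}
If $F$ is tame, $U$ is large and $m\le\eps N$, then $\sum_{|a|=m}W(a)|\Phi_U(a)|=O(2^{-m})$.
\end{lemma}
\begin{proof}
Let $Y_\chi$ be independent exponential variables of mean $1$, and let $t_\chi=21\sqrt{Y_\chi/N}$. Since $\E Y_\chi^{l/2}=\Gamma(1+l/2)$, Lemma~\ref{lem:fourier}(b) bounds the sum by $\E F_m(t)$. With $s=\min(2,c/\|t\|_*)$ we have
\begin{equation}\label{eq:scale}
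F_m(t)\le s^{-m}F(st)\le\bigl(2^{-m}+(\|t\|_*/c)^m\bigr)\,e^{4c'NQ(t)}.
\end{equation}
By Lemma~\ref{lem:spec}(c),
\[
\E\,e^{8c'NQ(t)}=\prod_\chi(1-8\cdot441\,c'p_\chi)^{-1}=O(1).
\]
Next, expand the $m$-th power of $\sum_\chi2^{-|\chi|/2}Y_\chi$ one factor at a time. Raising the exponent of $Y_\chi$ from $l$ to $l+1$ multiplies the expectation by $l+1$. So the $i$-th factor multiplies the total by at most $A+i-1$, and
\[
\E\|t\|_*^{2m}\le\bigl(441(A+m)/N\bigr)^m\le(882\eps)^m\le(c/2)^{2m}.
\]
Now apply the Cauchy--Schwarz inequality to~\eqref{eq:scale}.
\end{proof}

\begin{lemma}\label{lem:middle}
Let $U$ be large, let $n=|U|$ be even, and let $F(t)=\sum_aW(a)t^a=M_{1,t}^n(o,o)$. Then
\[
\sum_{|a|\le\eps N}W(a)\Phi_U(a)=(1+O(1/d))\,2\phi_0^2\,e^{-\theta}.
\]
\end{lemma}
\begin{proof}
As $\phi_0$ is bounded away from zero, an additive error of $O(1/d)$ suffices. The polynomial $F$ is tame by Lemma~\ref{lem:pert}(b). By Lemma~\ref{lem:sparse}, the terms with $|a|>\sqrt d$ contribute $O(2^{-\sqrt d})$.

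Let $\bar t$ be the vector with all entries $N^{-1/2}$. Then $\|\bar t\|_*^2\le A/N$ and $NQ(\bar t)=O(1)$, so $F(\bar t)=O(1)$. From now on let $t_\chi=\mathrm iX_\chi/\sqrt N$. By Lemma~\ref{lem:fourier}(c), the remaining terms add up to
\[
\E\sum_{m\le\sqrt d}F_m(t)+O\bigl(N^{-1/3}F(\bar t)\bigr).
\]

Let $X=\max_\chi|X_\chi|$. When $X>d$, the sum inside the expectation has modulus at most $X^{\sqrt d}F(\bar t)$. By the Gaussian tail bound and a union bound, this event contributes $O(e^{-d^2/3})$, and its probability is also $O(e^{-d^2/3})$.

When $X\le d$, we have $\|t\|_*\le d\sqrt{A/N}\le N^{-1/10}$ and $NQ(t)=\sum_\chi p_\chi X_\chi^2=O(d^2)$. Writing $|t|$ for the vector of moduli, we get
\[
\sum_{m>\sqrt d}|F_m(t)|\le2^{-\sqrt d}F(2|t|)\le2^{-\sqrt d}\exp\Bigl(4c'\sum_\chi p_\chi X_\chi^2\Bigr).
\]
The last expression has expectation $O(2^{-\sqrt d})$, so we may replace the truncated sum by $F(t)$. In Lemma~\ref{lem:pert}(a) we now have $n\eta=-\sum_\chi\theta_\chi X_\chi^2+O(d^2N^{-1/10})$ and $n\eta^2=O(d^4/N)$. Hence
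\[
F(t)=2\phi_0^2\exp\Bigl(-\sum_\chi\theta_\chi X_\chi^2\Bigr)+O(d^2N^{-1/10}).
\]
The exponential is at most $1$, so the restriction $X\le d$ changes its expectation by $O(e^{-d^2/3})$. Without the restriction, its expectation is $\prod_\chi(1+2\theta_\chi)^{-1/2}=e^{-\theta}+O(1/d)$, by Lemma~\ref{lem:spec}(c).
\end{proof}

\section{Counting the gate sequences}\label{sec:count}

\subsection{The two ends}

A walk starts and ends at $[d]$, where the next subcube is heavily constrained. We treat the two ends directly.

A \emph{descent} is a walk from $[d]$ to $\emptyset$ that visits $\emptyset$ only at its end. Its weight $\wt(\sigma)$ is the product of $T/\lambda$ over its steps. Consider the irreducible Markov chain with transition probabilities $T(Z,Z')\psi(Z')/(\lambda\psi(Z))$, started at $[d]$ and stopped at $\emptyset$. It follows the descent $\sigma$ with probability $\wt(\sigma)\phi_0/\phi_d$.

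Given descents $\sigma=(Z_0,\dots,Z_\ell)$ and $\sigma'=(Z'_0,\dots,Z'_{\ell'})$, we choose $\ell+\ell'$ \emph{outer subcubes} at random as follows. Choose $v_1\in V$ and $j\in[d]$ uniformly, and put $v'_1=v_1+e_j$, where $e_j$ is the $j$-th unit vector. For $1\le i<\ell$, choose $v_{i+1}$ uniformly among the vectors that agree with $v_i$ on $Z_i$. Choose $v'_2,\dots,v'_{\ell'}$ in the same way from $\sigma'$. This experiment has
\begin{equation}\label{eq:outcomes}
dN\prod_{i=1}^{\ell-1}2^{d-|Z_i|}\prod_{i=1}^{\ell'-1}2^{d-|Z'_i|}=d\,(N\lambda)^{\ell+\ell'}\,\wt(\sigma)\,\wt(\sigma')
\end{equation}
equally likely outcomes. Put $L=d^3$. We note that $\phi_d\ge2^{-d^2}$, by Lemma~\ref{lem:spec}.

\begin{lemma}\label{lem:ends}
Draw $\sigma$ and $\sigma'$ independently from the Markov chain, and then choose the outer subcubes. The probability that $\ell,\ell'\le L$ and all outer subcubes are distinct is $\kappa^2+O(1/d)$.
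\end{lemma}
\begin{proof}
By Lemma~\ref{lem:spec}(a), the descents of length $\ell$ have total weight at most $0.95^{\ell-1}$. So the probability that $\ell>L$ is $O(2^{d^2}0.95^L)$. The probability of a step from size $k-1$ up to size $k$ is $b_k\phi_k/(\lambda\phi_{k-1})=O(k4^{-k})$. Thus, with probability $1-O(d^42^{-d})$, both descents have length at most $L$ and neither steps up from a set of size at least $d/2$. Fix two such descents, and let $h=\lfloor d/2\rfloor$. Then $Z_0\supset\dots\supset Z_h$, all later sets have size less than $d/2+1$, and the same holds for $\sigma'$.

We choose $v_1,\dots,v_{h+1}$ and $v'_1,\dots,v'_{h+1}$ first. For $i\le h$, there are $2^i$ options for $v_{i+1}$, and they include $v_1,\dots,v_i$. So $v_1,\dots,v_{h+1}$ are distinct with probability $\prod_{i\le h}(1-i2^{-i})=\kappa+O(d2^{-d/2})$. Independently, the same holds for $v'_1,\dots,v'_{h+1}$.

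For $0\le i,k\le h$, the equality $v_{i+1}=v'_{k+1}$ requires $j\notin Z_i\cap Z'_k$, which has probability at most $(i+k)/d$. Given $j$, the equality has probability at most $2^{-\max(i,k)}$, since $v_{i+1}+v_1$ and $v'_{k+1}+v'_1$ are independent and uniform on sets of sizes $2^i$ and $2^k$. Summing over $i$ and $k$ gives $O(1/d)$.

Each later subcube has at least $2^{d/2-1}$ options. So the probability that any of them repeats an earlier choice is $O(L^22^{-d/2})$.
\end{proof}

\subsection{The complete sequence}

\begin{theorem}\label{thm:gates}
The number of gate sequences is $G_d=(1+O(1/d))\;2\kappa^2e^{-\theta}\,\phi_d^2\;d\,N!\,\lambda^N$.
\end{theorem}
\begin{proof}
Put $\widehat G=G_d/(d\,N!\,\lambda^N)$. Since $\phi_d^2\ge2^{-2d^2}$, we may call a contribution to $\widehat G$ \emph{negligible} if it is $O(2^{-3d^2})$.

We expand the conditions on the ordering in characters:
\begin{align}
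\mathbf 1[v_i\text{ agrees with }v_{i+1}\text{ on }Z_i]&=2^{-|Z_i|}\sum_{\xi_i\subseteq Z_i}(-1)^{\xi_i\cdot(v_i+v_{i+1})},\label{eq:exp1}\\
\mathbf 1[v_1+v_N=e_j]&=2^{-d}\sum_{\xi_0\subseteq[d]}(-1)^{\xi_0\cdot(v_1+v_N+e_j)}.\label{eq:exp2}
\end{align}
With $\xi_N=\xi_0$, the subcube $v_i$ receives the character $\chi_i=\xi_{i-1}+\xi_i$. Also, $\prod_{i=0}^{N-1}2^{-|Z_i|}=\prod_{i=1}^NT(Z_{i-1},Z_i)$. Hence $\widehat G$ is the average over $j$ of a sum over the closed marked walks of length $N$ with $Z_0=[d]$. The term of a marked walk is its weight times $\pm\Phi_V(a)$, where $a$ gives the multiplicities of its characters. We distinguish three kinds of terms.

\medskip
(i) \emph{Many nonzero characters: $|a|>\eps N$.}
Let $W(a)$ be the total weight of the closed marked walks with multiplicities $a$. Put $t_\chi=2^{|\chi|/4}\sqrt{a_\chi/N}$ for all $\chi\in V$. Then $\|t\|_*=1$ and $t_0\le\sqrt{1-\eps}$. By Lemma~\ref{lem:norm}(b), we have $\|M_t\|\le1-\delta$ for an absolute constant $\delta>0$. There are $N$ choices for $\xi_0$, so
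\[
W(a)\prod_{\chi:\,a_\chi>0}t_\chi^{a_\chi}\le N(1-\delta)^N .
\]
Combine this with Lemma~\ref{lem:fourier}(a), with $N^N/N!\le e^N=\prod_\chi e^{a_\chi}$, and with $l!\,(e/l)^l\le e\sqrt l$. We obtain
\[
W(a)|\Phi_V(a)|\le N(1-\delta)^N\prod_{\chi:\,a_\chi>0}e\sqrt{a_\chi}\;2^{-|\chi|a_\chi/4}.
\]
The factor for $\chi=0$ is at most $e\sqrt N$. Summing over all $a$ with $|a|>\eps N$ gives at most
\[
eN^{3/2}(1-\delta)^N\prod_{\chi\ne0}\bigl(1+O(2^{-|\chi|/4})\bigr)\le eN^{3/2}(1-\delta)^N\exp\bigl(O((1+2^{-1/4})^d)\bigr)=(1-\delta)^Ne^{o(N)}.
\]
So these terms are negligible, even in absolute value.

\medskip
(ii) \emph{Slow walks.}
Call a walk \emph{slow} if $\emptyset$ is missing from $Z_0,\dots,Z_L$ or from $Z_{N-L},\dots,Z_N$. Consider the generating polynomial of the slow closed marked walks, with $t_0=1$. By Lemma~\ref{lem:pert}(b,c), it is at most $2N\cdot0.96^Le^{c'NQ(t)}$ for $t\ge0$ with $\|t\|_*\le c$. So it becomes tame after division by $2N\cdot0.96^L$. By Lemma~\ref{lem:sparse}, its terms with $|a|\le\eps N$ contribute $O(N\,0.96^L)$. Together with (i), this shows that the slow walks are negligible.

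\medskip
(iii) \emph{The other walks.}
Such a walk consists of a descent $\sigma$ of length $\ell\le L$, an arbitrary walk from $\emptyset$ to $\emptyset$ of length $n=N-\ell-\ell'$, and the reverse of a descent $\sigma'$ of length $\ell'\le L$. Both $\ell$ and $\ell'$ have the parity of $d$, so $n$ is even. Since $Z_\ell=Z_{N-\ell'}=\emptyset$, no agreement condition links the middle part to the ends.

To form a gate sequence, we first choose distinct outer subcubes, with $v'_i=v_{N+1-i}$. They leave a large set $U$ of $n$ subcubes. We then choose the middle walk and an ordering of $U$. Applying~\eqref{eq:exp1} to the middle part only, we see that the number of ways to do so is
\[
n!\,\lambda^n\sum_aW_n(a)\Phi_U(a),\qquad\text{where }\sum_aW_n(a)t^a=M_{1,t}^n(o,o).
\]
Take the terms with $|a|>\eps N$ and sum them over $\sigma$, $\sigma'$ and the outer subcubes. If we now expand the conditions on the outer subcubes as well, using \eqref{eq:exp1} and~\eqref{eq:exp2}, we get some of the terms of kind (i), each once. Their contribution is therefore negligible.

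The terms with $|a|\le\eps N$ are evaluated by Lemma~\ref{lem:middle}, uniformly in $U$. We multiply by~\eqref{eq:outcomes} and by the probability that the outer subcubes are distinct, and we use $n!\,N^{\ell+\ell'}=(1+O(d^6/N))N!$. Summing over $\sigma$ and $\sigma'$ with the help of Lemma~\ref{lem:ends}, we get
\[
\widehat G=(1+O(1/d))\cdot2\phi_0^2e^{-\theta}\cdot\Bigl(\frac{\phi_d}{\phi_0}\Bigr)^2\kappa^2+O(2^{-3d^2}),
\]
as required.
\end{proof}

\section{How many Hilbert curves are there in $d$ dimensions?}\label{sec:howmany}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:gates}, and since $N!/B=(N-1)!/d!$, the main term in~\eqref{eq:reduction} is
\[
(1+O(1/d))\;\kappa^2e^{-\theta}\,\frac{d\,\phi_d^2}{d!}\,(N-1)!\,\bigl(2(d-1)!\bigr)^N\lambda^N .
\]
Substituting $\phi_d^2=(\omega^2+O(1/d))\,d!^2\,2^{-d^2}\lambda^{-2d}$ gives the expression in the theorem. By Stirling's formula and Lemma~\ref{lem:spec}(a), its $N$-th root is $(2\mu/e+O(1/d))B/\sqrt d$. So the error in~\eqref{eq:reduction} is at most $(O(1/\sqrt d))^N$ times the main term.
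\end{proof}

The last two sentences of this proof, together with Theorem~\ref{thm:other}, also give the growth rate and the type of a typical curve.

\begin{corollary}\label{cor:typical}
We have
\[
H_d^{1/2^d}=\Bigl(\frac{2\mu}e+O(1/d)\Bigr)\frac{2^dd!}{\sqrt d}.
\]
All but a fraction $(O(1/\sqrt d))^{2^d}$ of the $d$-dimensional Hilbert curves are vertex-gated and edge-crossing.
\end{corollary}

A curve is \emph{order-preserving} if it has a description without reversals. This is the convention used by Alber and Niedermeier~\cite{Alber}.

\begin{corollary}
Up to equivalence, there are $(1+O(1/d))\,2^{-N}H_d$ order-preserving Hilbert curves.
\end{corollary}
\begin{proof}
The property is invariant under equivalence, and each gate sequence belongs to exactly $((d-1)!)^N$ descriptions without reversals. So \eqref{eq:reduction} holds for these curves with the main term multiplied by $2^{-N}$. The error is then at most $(O(1/\sqrt d))^N$ times the new main term.
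\end{proof}

\section{Evaluation and outlook}\label{sec:outlook}

Each factor of the formula has a meaning. The orientations of the copies give $(2(d-1)!)^N$. The orderings of the subcubes give the factorial of order $N$, and the walk of the folded gates gives the power of $\lambda_d$. The constants $\kappa^2$ and $e^{-\theta}$ correct for the tendency of the sequence to return to a recently visited subcube, near its ends and in its middle respectively.

Our result is asymptotic. It does not give the exact value of $H_4$, nor the first dimension in which standard curves are in the majority. It also leaves open which pairs of gates can occur in $d$ dimensions, since Theorem~\ref{thm:other} bounds the other types without classifying them. Finally, our method depends on a typical gate touching a constant fraction of all subcubes. It therefore does not count the face-continuous curves, in which each subcube has at most $d$ possible successors.

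\appendix
\section{Verifying the spectral estimates}\label{apx}

\begin{proof}[Proof of Lemma~\ref{lem:spec}]
Extend $J_d$ and $\phi$ by zeros, so that $b_k=\phi_k=0$ for $k>d$. Then $b_k/\sqrt d=\beta_k(1+O(k/d))$ and $b_k\le\beta_k\sqrt d$ for all $k\ge1$. In the same way, for $0\le w\le d$, row sums show that
\begin{equation}\label{eq:close}
\|J_{d-w}/\sqrt d-J\|=O((w+1)/d).
\end{equation}

(a) The estimate for $\lambda$ is the case $w=0$ of~\eqref{eq:close}. The leading $3\times3$ submatrix gives $\lambda^2\ge b_1^2+b_2^2=(3d-1)/4$, so $\lambda\ge0.86\sqrt d$. Let $J_d^{[k]}$ be $J_d$ without the rows and columns $0,\dots,k-1$. The row sums of $J_d^{[1]}$ are at most $(\beta_2+\beta_3)\sqrt d<0.81\sqrt d$. So $\|J_d^{[k]}\|\le0.95\lambda$ for $k\ge1$, and likewise $\|J^{[k]}\|\le0.95\mu$. The matrix $T$ without row and column $\emptyset$ is nonnegative and invariant under permutations of $[d]$. It therefore has a top eigenvector that depends only on $|Z|$, and its norm is $\|J_d^{[1]}\|$.

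(b) For $k\ge1$, let $\rho_k$ be the top left entry of $(I-J_d^{[k]}/\lambda)^{-1}$, and define $\rho_k^\infty$ in the same way from $J$ and $\mu$. All these numbers lie in $[1,20]$. The eigenvalue equations in the rows $k,k+1,\dots$, and a Schur complement, give
\begin{equation}\label{eq:rec}
\phi_k=\phi_{k-1}\,\rho_k\,b_k/\lambda,\qquad\rho_k-1=\rho_k\rho_{k+1}\,b_{k+1}^2/\lambda^2 .
\end{equation}
The same identities hold for $u$, $\rho^\infty$, $\beta$ and $\mu$. In particular, $b_k\phi_k/(\lambda\phi_{k-1})=\rho_kb_k^2/\lambda^2=O(k4^{-k})$. Also, $\phi_k$ and $u_k$ are $O(2^{-k^2/4})$, and $\prod_k\rho_k^\infty$ converges.

By~\eqref{eq:close} and the resolvent identity, $\rho_k-\rho_k^\infty=O(1/d)$ uniformly in $k$. The second identity in~\eqref{eq:rec} improves this to $O(k^24^{-k}/d)$. The first identity now gives $\phi_k/\phi_0-u_k/u_0=O(2^{-k^2/4}/d)$. Both vectors have norm $1$, so
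\begin{equation}\label{eq:vec}
\phi_k-u_k=O(2^{-k^2/4}/d).
\end{equation}
Since $\beta_1\cdots\beta_k=\sqrt{k!}\,2^{-k^2/2}$, we have $\omega=u_0\prod_k\rho_k^\infty$. Since $b_1\cdots b_d=d!\,2^{-d^2/2}$, we have
\[
\phi_d=d!\,2^{-d^2/2}\lambda^{-d}\,\phi_0\prod_{k\le d}\rho_k=(\omega+O(1/d))\,d!\,2^{-d^2/2}\lambda^{-d}.
\]

(c) We have $\sum_\chi p_\chi\le\sum_k2^k\phi_k^2=O(1)$. For $j\in\chi$ we have $p_\chi\le p_{\{j\}}=\sum_kk\phi_k^2/d=O(1/d)$.

Let $|\chi|=w$. On vectors that depend only on $|Z|$, the matrix $T_\chi$ acts as $2^{-w}J_{d-w}$. In the corresponding basis, $\psi_\chi$ has the entries
\[
\phi_{k+w}\binom{d-w}k^{1/2}\binom d{k+w}^{-1/2}=\binom dw^{-1/2}\phi^{(w)}_k,\qquad\text{where }\phi^{(w)}_k=\binom{k+w}w^{1/2}\phi_{k+w}.
\]
Therefore
\[
\sum_{|\chi|=w}\theta_\chi=\Bigl\langle\phi^{(w)},\Bigl(I-\frac{J_{d-w}}{2^w\lambda}\Bigr)^{-1}\phi^{(w)}\Bigr\rangle .
\]
The decay of $u$ and~\eqref{eq:vec} give $\|u^{(w)}\|=O(2^{-w})$ and $\|\phi^{(w)}-u^{(w)}\|=O(2^{-w}/d)$. By~\eqref{eq:close}, the displayed quantity differs from the $w$-th term of the series for $\theta$ by $O(4^{-w}/d)$. The terms of that series with $w>d$ add up to $O(4^{-d})$. Summing over $w$ completes the proof.
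\end{proof}

\end{document}
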